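\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\curr}[1]{[\![#1]\!]}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dis}{dis}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem*}{Problem}

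\title[Sharp Lipschitz-mass stability]{Sharp stability of almost mass-preserving $1$-Lipschitz maps from integral current spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an $n$-dimensional integral current space has a $1$-Lipschitz map of degree one onto a compact Riemannian manifold $M$, which sends boundary to boundary and loses mass $\delta\le1$. We prove that its intrinsic flat distance from $M$ is at most $C\delta^{2/(n+1)}$ if $M$ is closed or convex, and at most $C\delta^{2/(n+2)}$ in general. Both exponents are optimal. The conditions on the degree and on the boundary may also fail, at the price of explicit error terms. No bound on the curvature, the diameter or the boundary mass of the domain is required.
\end{abstract}
\maketitle

\section{Introduction}

Integral current spaces and the intrinsic flat distance $\dF$ were introduced by Sormani--Wenger \cite{SW}, on the basis of the metric currents of Ambrosio--Kirchheim \cite{AK}. Since $\dF$ disregards long thin regions of small volume, it is well suited to stability questions in which volumes are controlled and distances are not.

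One such question, the stability of the positive mass theorem for graphs \cite{HLS}, led Del Nin--Perales to the following rigidity theorem \cite[Theorem 1.1]{DNP}. Let $(X,d,T)$ be an $n$-dimensional integral current space and let $\psi:X\to\R^n$ be $1$-Lipschitz. If $\psi_\sharp T$ is the current of the unit ball, if $\Mbf(T)=\Mbf(\psi_\sharp T)$, and if $\psi$ maps $\set(\partial T)$ injectively into the unit sphere, then $\psi$ is an isometry. Basso--Creutz--Soultanis \cite{BCS} independently proved a version for convex bodies. Z\"ust \cite{Z} then removed the injectivity assumption, and allowed as targets all compact oriented Riemannian manifolds and a class of Lipschitz manifolds. These results describe the case of equality. They yield stability only through compactness arguments, which give no rate.

\begin{problem*}
If the hypotheses of the rigidity theorem hold only up to small errors, how far can $(X,d,T)$ be from the target?
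\end{problem*}

Throughout, $n\geq2$ and $(M,g)$ is a smooth, compact, connected, oriented Riemannian $n$-manifold, possibly with boundary. We write $d_g$ for its length distance and $M^\circ$ for its interior. We call $M$ \emph{convex} if any two points of $M^\circ$ are joined by a shortest path contained in $M^\circ$. Closed manifolds and Euclidean balls are convex.

Let $(X,d,T)$ be an $n$-dimensional integral current space and let $\psi:X\to M$ be a $1$-Lipschitz map, which we always extend to the completion $\bar X$. The failure of the three hypotheses is measured by the nonnegative numbers
\[
\alpha=\Mbf(\psi_\sharp T-\curr{M}),\qquad
\delta=\Mbf(T)-\Mbf(\psi_\sharp T),\qquad
\beta=\|\partial T\|(\psi^{-1}(M^\circ)).
\]
The failure of $\psi$ to preserve distances is measured by
\[
\dis(\psi)=\iint\min\{1,\,d(x,y)-d_g(\psi(x),\psi(y))\}\,d\|T\|(x)\,d\|T\|(y).
\]
We put $\hat\beta=\beta$, except when $n=2$, $\partial M\ne\emptyset$ and $\beta>0$, in which case $\hat\beta=\beta\log(e+1/\beta)$.

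\begin{theorem}[Quantitative rigidity]\label{thm-main}
There is a constant $C=C(M,g)$ such that, for all $(X,d,T)$ and $\psi$ as above with $\alpha,\delta\le1$,
\[
\dF\big((X,d,T),M\big)+\dis(\psi)\le
\begin{cases}
C\big(\alpha+\delta^{\frac2{n+1}}+\hat\beta^{\frac2{n-1}}\big)&\text{if $M$ is convex},\\[3pt]
C\big(\alpha+\delta^{\frac2{n+2}}+\hat\beta^{\frac2n}\big)&\text{in general.}
\end{cases}
\]
In particular, if $\alpha=\delta=\beta=0$ then $\psi:\bar X\to M$ is an isometry.
\end{theorem}

The last assertion contains \cite[Theorem 1.1]{DNP}: there mass preservation forces $\psi$ to take values in the closed ball. If $\alpha=0$ then $\beta\le\Mbf(\partial T)-\vol(\partial M)$, so the boundary hypothesis of \cite{BCS} is also covered in a stable form.

The powers of $\delta$ are the best possible, even for smooth metrics on $M$. In particular the loss caused by a non-convex boundary is real.

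\begin{theorem}[Optimality]\label{thm-sharp}
The following hold for all small $w>0$, with constants $c,C>0$ independent of $w$.
\begin{enumerate}
\item On every $(M,g)$ there are smooth metrics $g_w\ge g$ with
\[
\vol(M,g_w)-\vol(M,g)\le Cw^{n+1},\qquad \dF((M,g_w),(M,g))\ge cw^2.
\]
\item For every $(M,g)$ and $o\in M^\circ$, let $X_w=M\setminus B(o,2w)$ with its length distance. The inclusion has $\delta=0$, $\alpha\le Cw^n$ and $\beta\le Cw^{n-1}$, while $\dF(X_w,M)\ge cw^2$.
\item For every $n\ge2$ there is a flat $(M,g)$ with boundary carrying smooth metrics $g_w\ge g$ with
\[
\vol(M,g_w)-\vol(M,g)\le Cw^{n+2},\qquad \dF((M,g_w),(M,g))\ge cw^2.
\]
\end{enumerate}
\end{theorem}

Thus for \emph{every} convex target the exponent $2/(n+1)$ is optimal, and so is the exponent $2/(n-1)$ of $\beta$ when $n\geq3$. For closed targets we can also control the constant, with no lower bound on the volume.

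\begin{theorem}[Uniformity]\label{thm-ricci}
Suppose that $M$ is closed, $\Ric\ge-K$ with $K\geq0$, and $\diam M\le D$. If $\partial T=0$, $\psi_\sharp T=\curr M$ and $\delta\le1$, then
\[
\dF\big((X,d,T),M\big)\le C(n,K,D)\,\delta^{\frac2{n+1}}.
\]
\end{theorem}

The closest earlier stability result is the theorem of Allen--Perales--Sormani \cite{APS}: on a closed manifold, metrics $g_j\ge g$ with bounded diameter whose volumes tend to that of $g$ converge to $g$ in the intrinsic flat sense. It was extended to manifolds with boundary by Allen--Perales \cite{AP} and Allen--Bryden \cite{AB}, under additional control on the boundary. For current spaces, \cite[Theorem 1.2]{DNP} and \cite{BCS} identify the limit of a sequence which is assumed to converge. Further rigidity theorems are due to Meier--Ntalampekos \cite{MN} for metric surfaces and to Marti \cite{Ma} for metric manifolds. Li--Pasqualetto--Qian \cite{LPQ} treat maps between non-collapsed RCD spaces, and obtain almost rigidity by compactness. To our knowledge, the rates above are new even for smooth metrics on the ball.

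The proof uses several known ideas. As in \cite{DNP}, we count preimages to invert $\psi$ on a large set. As in \cite[Section 7]{AK} and \cite{Z}, we turn Lipschitz functions on $X$ into $BV$ functions on the target. Averaging over a pencil of curves is a standard device, see \cite{Se,CC} and, in the present context, \cite{APS}. The estimate of $\dF$ from a good subset is a variable-height form of constructions in \cite{LS,APS}. The sharp rates come from pencils of width $W$ whose length exceeds the distance only by order $W^2$, and whose shape is adapted to each endpoint.

Section \ref{sec-prelim} collects the facts on currents that we need. Theorems \ref{thm-main} and \ref{thm-ricci} are proved in Section \ref{sec-proof}, and Theorem \ref{thm-sharp} in Section \ref{sec-examples}. Section \ref{sec-app} contains applications to sequences and to graphs.

\section{Metric currents and integral current spaces}\label{sec-prelim}

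We use the notation of \cite{AK,SW}. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $(M,g)$. Integrals over $M$ with no measure indicated are taken with respect to $\vol=\vol_g$. The distance to the empty set is $+\infty$.

\subsection{Integral currents}
Let $T$ be an integral $k$-current, $k\geq1$, in a complete metric space $Z$. It is a countable sum, with additive mass, of pushforwards of nonzero integer multiplicities by bi-Lipschitz maps, defined on compact subsets of $\R^k$ and with disjoint images \cite[Theorem 4.5]{AK}. The measure $\|T\|$ is concentrated on $\set(T)$, and $\|T\|\ge c_k\Hs^k\res\set(T)$ \cite[Theorem 4.6, Lemma 9.2, Theorem 9.5]{AK}. For $1$-Lipschitz maps, $\|\psi_\sharp T\|\le\psi_\sharp\|T\|$. For bounded Lipschitz functions $f$,
\begin{equation}\label{eq-leibniz}
\partial(T\res f)=(\partial T)\res f-T\res df,\qquad\|T\res df\|\le\Lip(f)\|T\|.
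\end{equation}

\subsection{Slicing and homotopies}
Let $\lambda:Z\to\R$ be Lipschitz. For a.e.\ $t$ the current $T\res\{\lambda>t\}$ is integral, with boundary $(\partial T)\res\{\lambda>t\}-\langle T,\lambda,t\rangle$. The slice $\langle T,\lambda,t\rangle$ is concentrated on $\{\lambda=t\}$, and $\int\|\langle T,\lambda,t\rangle\|\,dt=\|T\res d\lambda\|$ \cite[Theorems 5.6 and 5.7]{AK}.

Suppose that $T$ has bounded support, and that $\iota_0,\iota_1:Z\to\ell^\infty$ are $1$-Lipschitz with $\|\iota_1(x)-\iota_0(x)\|\le h(x)$. Then there are integral currents $R_1,R_2$ with
\begin{equation}\label{eq-homotopy}
\begin{gathered}
\iota_{1\sharp}T-\iota_{0\sharp}T=R_1+\partial R_2,\\
\Mbf(R_1)\le k\int h\,d\|\partial T\|,\qquad\Mbf(R_2)\le(k+1)\int h\,d\|T\|.
\end{gathered}
\end{equation}
They are the pushforwards of $[0,1]\times\partial T$ and $[0,1]\times T$ by $(1-t)\iota_0+t\iota_1$; see \cite[Section 10]{AK} and \cite[Section 2.3]{We}. The mass bounds hold because the homotopy is $1$-Lipschitz for fixed $t$, and each term in the definition of the product contains exactly one $t$-derivative.

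\subsection{Functions of bounded variation}
For $u\in L^1(M)$ write $\curr u=\curr M\res u$. If this current is normal, then $u\in BV(M^\circ)$ and
\begin{equation}\label{eq-bv}
|Du|=\|\partial\curr u\|\quad\text{on }M^\circ.
\end{equation}
This is \cite[Theorem 3.7]{AK}, applied in charts with bi-Lipschitz constant close to $1$. We write $Du=\nabla u\,\vol+D^su$, and use the following facts from \cite[Chapter 3]{AFP}.
\begin{itemize}
\item $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.
\item $|D(F\circ u)|\le\Lip(F)|Du|$ and $|D(uv)|\le\|u\|_\infty|Dv|+\|v\|_\infty|Du|$.
\item On a Borel set $S$ with $\Hs^{n-1}(S)<\infty$, the derivative reduces to its jump part. Hence $|Dv|\res S\le\eta\,\Hs^{n-1}\res S$ if $0\le v\le\eta$.
\end{itemize}

\subsection{Integral current spaces}
An integral current space $(X,d,T)$ is a metric space with an integral current $T$ on $\bar X$ such that $\set(T)=X$. Thus $\bar X$ is the support of $T$, and it is separable. We identify $M$ with $(M,d_g,\curr M)$. The intrinsic flat distance between two such spaces is the infimum of $\Mbf(R_1)+\Mbf(R_2)$, over all distance preserving embeddings into a common complete metric space and all decompositions $T_1-T_2=R_1+\partial R_2$ there into integral currents. In particular it is at most $\Mbf(T_1)+\Mbf(T_2)$. If $\Mbf(R_1)+\Mbf(R_2)\le\eps$, then
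\begin{equation}\label{eq-test}
|(T_1-T_2)(f,\pi_1,\dots,\pi_n)|\le\eps\max\{\sup|f|,\Lip f\}\prod_i\Lip\pi_i.
\end{equation}

\section{Stability of almost mass-preserving 1-Lipschitz maps}\label{sec-proof}

We set $Q=n$ if $M$ is convex, and $Q=n+1$ otherwise. To motivate the exponents, spread a shortest path into a pencil of width $W$. Its curves are longer by about $W^2$, and on average they meet an amount $\delta/W^{n-1}$ of the excess mass. The two errors balance when $W^{n+1}=\delta$. Along a concave boundary, moving inwards costs length to first order, so one of the widths must be reduced to $W^2$. In both cases the cross-section of the pencil has area $W^{Q-1}$.

\subsection{An almost inverse}
Write $\psi_\sharp T=\curr\theta$ with $\theta$ Borel and integer valued, and put
\[
P=\{p\in M^\circ:\theta(p)=1\},\qquad \mu=\psi_\sharp\|T\|-|\theta|\vol.
\]
Then $\mu$ is a nonnegative measure, $\mu(M)=\delta$ and $\alpha=\int|\theta-1|$. Let $\mathcal A$ be the countable family of functions $\min\{d(x_i,\cdot),j\}$, where $(x_i)$ is dense in $\bar X$ and $j\in\mathbb N$. Then
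\begin{equation}\label{eq-sup}
d(x,y)=\sup_{f\in\mathcal A}\,(f(y)-f(x)).
\end{equation}

\begin{lemma}\label{lem-inverse}
We have $|D\one_P|(M^\circ)\le\beta$. Moreover, there are Borel sets $P_1\subset P$ and $S\subset M^\circ$, with $\Hs^{n-1}(S)\le C\beta$, and a Borel map $s:P_1\to\bar X$ with $\psi\circ s=\mathrm{id}$, such that:
\begin{enumerate}
\item For every Borel set $Y\subset P_1$, the set $s(Y)$ is Borel, it agrees with $\psi^{-1}(Y)$ up to a $\|T\|$-null set, and
\[
\|T\|(\bar X\setminus s(Y))\le2\alpha+2\delta+\vol(P_1\setminus Y).
\]
\item For every $f\in\mathcal A$ there is $u_f\in BV(M^\circ)$ with
\[
|Du_f|\le|\theta|\vol+\mu\quad\text{on }M^\circ\setminus S.
\]
Every $p\in P_1$ is a density point of $P$, and a Lebesgue point of $u_f$ with value $f(s(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\one_P=(1-|\theta-1|)_+$ on $M^\circ$, \eqref{eq-bv} gives $|D\one_P|\le|D\theta|\le\psi_\sharp\|\partial T\|$ there.

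Apply the area formula to $\psi$ in the charts that represent $T$. We obtain a $\sigma$-compact set $E_0$ with $\vol(\psi(E_0))=0$, and compact sets $E_1,E_2,\dots$ on each of which $\psi$ is injective, such that these sets are disjoint and $\|T\|$ is concentrated on their union $E$. For $j\ge1$ we have $\psi_\sharp(T\res E_j)=\curr{\theta_j}$, where $\theta_j$ is a nonzero integer a.e.\ on $\psi(E_j)$ and vanishes elsewhere. Thus $\theta=\sum_j\theta_j$, and
\[
\int\Big(\sum_j|\theta_j|-|\theta|\Big)\le\delta .
\]
Let $P_1$ consist of the points of $P\setminus\psi(E_0)$ that lie in exactly one $\psi(E_j)$, and let $s(p)$ be the unique preimage of $p$ in $E$. The last integrand is nonnegative, and at least $1$ a.e.\ on $P\setminus P_1$. Hence $\vol(P\setminus P_1)\le\delta$. Now $s(Y)=E\cap\psi^{-1}(Y)$, so
\[
\|T\|(\bar X\setminus s(Y))=\mu(M\setminus Y)+\int_{M\setminus Y}|\theta|.
\]
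As $|\theta|\le2|\theta-1|$ where $\theta\neq1$, this proves (1).

Choose a $\sigma$-compact set $E'\subset\set(\partial T)$ on which $\|\partial T\|$ is concentrated, and put $S=\psi(E')\cap M^\circ$. Then $\Hs^{n-1}(S)\le C\beta$. For $f\in\mathcal A$ we have $\psi_\sharp(T\res f)=\curr{u_f}$, with $u_f=\sum_j\theta_j\,f\circ(\psi|_{E_j})^{-1}$. In particular $u_f=f\circ s$ a.e.\ on $P_1$. By \eqref{eq-leibniz} and \eqref{eq-bv},
\[
|Du_f|\le\psi_\sharp\|T\|+(\sup|f|)\,\psi_\sharp\|\partial T\|,
\]
and the last measure vanishes on $M^\circ\setminus S$. Removing a null set from $P_1$ gives (2).
\end{proof}

\subsection{Pencils of almost shortest curves}
For $0<W\le\ell\le1$ define
\[
\phi_\ell(t)=\min\{t,\ W(t/\ell)^{2/3},\ W\},\qquad
k_\ell(t)=\Big(\frac W{\phi_\ell(t)}\Big)^{n-1}\one_{\{t<\ell\}},
\]
with $k_\ell(0)=\infty$. The function $\phi_\ell$ is concave, nondecreasing and $1$-Lipschitz. It equals $t$ on $[0,W^3/\ell^2]$ and $W$ on $[\ell,\infty)$, and
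\begin{equation}\label{eq-energy}
\int_0^\infty(\phi_\ell')^2\,dt\le\frac{W^3}{\ell^2}+\frac{4W^2}{3\ell}\le\frac{3W^2}\ell.
\end{equation}
It will be the width of the pencil at distance $t$ from an endpoint. We describe the pencil by its flux $J$, which can be paired with the derivative of a $BV$ function.

\begin{lemma}\label{lem-pencil}
There are $W_0\in(0,1)$ and $C_1\ge1$, depending only on $(M,g)$, with the following property. Let $0<W\le W_0$, let $\ell,\ell'\in[W,1]$, and let $p\ne q$ be points of $M^\circ$. For all small $\eps>0$ there is a smooth vector field $J$, compactly supported in $M^\circ$, such that:
\begin{enumerate}
\item $\operatorname{div}J=m-m'$, where $m$ and $m'$ are probability densities bounded by $C_1W^{-1}\eps^{-n}$ and supported in $B(p,2\eps)$ and $B(q,2\eps)$ respectively;
\item $\int|J|\le d_g(p,q)+C_1W^2(1/\ell+1/\ell')$;
\item $|J(z)|\le C_1W^{1-Q}\big(1+k_\ell(d_g(p,z))+k_{\ell'}(d_g(q,z))\big)$ for every $z$.
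\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: random displacements.} Choose smooth vector fields $V_0,\dots,V_N$ that span every tangent space of $M$ and satisfy $\sum_i|V_i|\le1/2$. Along $\partial M$ we require $V_0$ to point strictly inwards and the other fields to be tangent. Extend them to a closed manifold containing $M$, and let $H(x,a)$ be the time-one flow of $\sum_ia_iV_i$ from $x$. If $x\in M$ and $a_0>0$, then
\[
H(x,a)\in M^\circ,\qquad d_g(x,H(x,a))\le\tfrac12\max_i|a_i|.
\]
We have $\partial_{a_i}H(x,0)=V_i(x)$. By compactness and the inverse function theorem, there is $W_0$ with the following property. For each $x\in M$ one can select $n$ of the variables $a_i$ so that, when the others are frozen in $[-W_0,W_0]$, the map $H(x,\cdot)$ is injective on $[-W_0,W_0]^n$ with Jacobian at least $c$ in absolute value.

Fix a random vector $\xi$ with a smooth density, compactly supported in $(0,1)\times(-1,1)^N$, and with $\E\xi_i=0$ for $i\ge1$. Put
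\[
\kappa=W^{Q-n},\qquad\zeta=(\kappa\xi_0,\xi_1,\dots,\xi_N).
\]
For $0<r\le W_0$ the density of $r\zeta$ is at most $C\kappa^{-1}r^{-N-1}$. Integrating out the frozen variables, we see that $H(x,r\zeta)$ has a density bounded by $C\kappa^{-1}r^{-n}$.

\emph{Step 2: length.} Let $\gamma:[0,L]\to M$ be a unit speed shortest path from $p$ to $q$, chosen in $M^\circ$ if $M$ is convex. Define
\[
\phi(t)=\min\{\phi_\ell(t),\phi_{\ell'}(L-t)\},\qquad\Gamma(t)=H(\gamma(t),\phi(t)\zeta).
\]
The quantity $|\Gamma'|^2$ is a smooth function of $(\gamma,\gamma',\phi\zeta,\phi'\zeta)$, which ranges in a fixed compact set. Hence $|\Gamma'|\le C$. Taylor expansion in the last two arguments gives, for a.e.\ $t$,
\[
|\Gamma'|\le\frac{1+|\Gamma'|^2}2\le1+\sum_{i=0}^N\zeta_i\,\langle\gamma',\phi'V_i+\phi\nabla_{\gamma'}V_i\rangle+C(\phi^2+\phi'^2).
\]
The terms with $i\ge1$ have mean zero. If $M$ is convex, then $\gamma$ solves the geodesic equation, so the term with $i=0$ is the derivative of $\zeta_0\phi\langle\gamma',V_0\rangle$ and integrates to zero. Otherwise $\kappa=W$, and its integral is at most $CW\int(|\phi'|+\phi)\le CW^2$. By \eqref{eq-energy}, in both cases
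\begin{equation}\label{eq-length}
\E\int_0^L|\Gamma'|\,dt\le L+CW^2(1/\ell+1/\ell').
\end{equation}

\emph{Step 3: the flux.} For $0<t<L$ let $m_t$ be the density of $\Gamma(t)$. For a.e.\ $t$ define $J_t$ by requiring that
\[
\int\langle F,J_t\rangle=\E\,\langle F(\Gamma(t)),\Gamma'(t)\rangle
\]
for all continuous vector fields $F$. Since $\xi\mapsto\Gamma(t)$ is a submersion, $m_t$ and $J_t$ are smooth. For $t\in[\eps,L-\eps]$ they are supported in a fixed compact subset of $M^\circ$, and their derivatives of each order are bounded uniformly in $t$. Put $J=\int_\eps^{L-\eps}J_t\,dt$. Testing with gradients gives $\operatorname{div}J=m_\eps-m_{L-\eps}$. For small $\eps$ we have $\phi(\eps)=\phi(L-\eps)=\eps$, so (1) holds. Item (2) follows from \eqref{eq-length}.

For (3), fix $z$ and let $I=\{t\in(0,L):d_g(z,\gamma(t))\le\phi(t)/2\}$. By Step 1,
\[
|J(z)|\le C\kappa^{-1}\int_I\phi^{-n}\,dt .
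\]
We may assume that $I$ contains a point $t$. As $\gamma$ is shortest, every $t'\in I$ satisfies
\[
|\phi(t)-\phi(t')|\le|t-t'|\le\tfrac12(\phi(t)+\phi(t')).
\]
Hence $\phi(t)/3\le\phi(t')\le3\phi(t)$ and $|t-t'|\le2\phi(t)$, which gives $|J(z)|\le C\kappa^{-1}\phi(t)^{1-n}$. Finally $d_g(p,z)\le2t$ and $d_g(q,z)\le2(L-t)$, so by concavity
\[
2\phi(t)\ge\min\{\phi_\ell(d_g(p,z)),\phi_{\ell'}(d_g(q,z))\}.
\]
Since $\kappa^{-1}W^{1-n}=W^{1-Q}$, this proves (3).
\end{proof}

\subsection{The distortion estimate}
Put $\Lambda=6C_1$ and $\sigma=\Hs^{n-1}\res S+|D\one_P|$. This is a measure on $M^\circ$ of total mass at most $C\beta$. Suppose that
\begin{equation}\label{eq-W}
0<W\le W_0,\qquad\delta\le W^{Q+1},\qquad\Lambda\sigma(M^\circ)\le W^{Q-1}.
\end{equation}
We say that a scale $\ell\in[W,1]$ is \emph{admissible at $p$} if
\[
\int k_\ell(d_g(p,z))\,d\big(\Lambda\sigma+\ell W^{-2}\mu\big)(z)\le W^{Q-1}.
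\]

\begin{lemma}\label{lem-distortion}
Assume \eqref{eq-W}. If $\ell$ is admissible at $p\in P_1$ and $\ell'$ is admissible at $q\in P_1$, then
\[
d(s(p),s(q))\le d_g(p,q)+\Lambda W^2(1/\ell+1/\ell').
\]
\end{lemma}

\begin{proof}
Assume $p\ne q$, and put $\eta=\Lambda W^2(1/\ell+1/\ell')$. By \eqref{eq-W} and admissibility, the field $J$ of Lemma \ref{lem-pencil} satisfies
\begin{equation}\label{eq-three}
\int|J|\le d_g(p,q)+\frac\eta6,\qquad\int|J|\,d\mu\le\frac\eta4,\qquad\int|J|\,d\sigma\le\frac12.
\end{equation}
Fix $f\in\mathcal A$, write $u=u_f$ and $\rho=d_g(p,\cdot)$, and define
\[
v_0=\min\{\eta,(u-f(s(p))-\rho)_+\},\qquad v=\one_Pv_0.
\]
The purpose of the truncation is to make every jump cost at most $\eta$.

Decompose $\mu=\mu^a\vol+\mu^s$. Outside $S$ we have $|D^sv_0|\le|D^su|\le\mu^s$, and on $S$ we have $|Dv_0|\le\eta\Hs^{n-1}$. Therefore $|D^sv|\le\mu^s+\eta\sigma$. At almost every point, either $\nabla v=0$, or the point lies in $P$ and $\nabla v=\nabla u-\nabla\rho$ with $|\nabla u|\le1+\mu^a$. Since $|\nabla\rho|\le1$, in both cases
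\[
\langle J,\nabla v\rangle\le(1+\mu^a)|J|-\langle J,\nabla\rho\rangle.
\]
Integrating by parts, we obtain
\[
\int v\,(m'-m)=\int\langle J,Dv\rangle\le\int|J|-\int\rho\,(m'-m)+\int|J|\,d(\mu+\eta\sigma).
\]
The points $p$ and $q$ are Lebesgue points of $v$, and the value at $p$ is $0$. We let $\eps\to0$ and use Lemma \ref{lem-pencil}(1) and \eqref{eq-three} to get
\[
\min\{\eta,(f(s(q))-f(s(p))-d_g(p,q))_+\}\le\frac\eta6+\frac\eta4+\frac\eta2<\eta.
\]
Thus $f(s(q))-f(s(p))<d_g(p,q)+\eta$, and we conclude by \eqref{eq-sup}.
\end{proof}

\subsection{From distortion to intrinsic flat distance}

\begin{lemma}\label{lem-filling}
Let $r\in(0,1]$, $A\ge1$ and $\tau(x)=\min\{r,\dist(\psi(x),\partial M)\}$. Let $G\subset\bar X$ be a Borel set, and let $h_0$ be a Borel function on $G$ with $\inf h_0>0$, $h_0\le A\tau$ and
\begin{equation}\label{eq-h}
d(x,y)-d_g(\psi(x),\psi(y))\le h_0(x)+h_0(y)\qquad\text{for all }x,y\in G.
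\end{equation}
Then
\[
\dF\big((X,d,T),M\big)\le\alpha+C(n,A)\Big(\|T\|(\bar X\setminus G)+\int_Gh_0\,d\|T\|+r\beta\Big).
\]
\end{lemma}

\begin{proof}
Put $b=\|T\|(\bar X\setminus G)$. If $G$ is empty, the distance is at most $\Mbf(T)+\vol(M)\le2b+\alpha$. Otherwise define
\[
h(x)=\inf_{y\in G}\,(h_0(y)+2d(x,y)),\qquad x\in\bar X.
\]
This function is $2$-Lipschitz and bounded away from zero, and $h\le h_0$ on $G$. The left side of \eqref{eq-h} is $2$-Lipschitz in each variable, so \eqref{eq-h} holds on all of $\bar X$ with $h$ in place of $h_0$.

We extend $d$ and $d_g$ to $\bar X\sqcup M$ by declaring the distance from $x\in\bar X$ to $p\in M$ to be
\[
\inf_{y\in\bar X}\,\big(d(x,y)+h(y)+d_g(\psi(y),p)\big).
\]
A detour through $M$ does not shorten distances in $\bar X$, by \eqref{eq-h} for $h$. A detour through $\bar X$ does not shorten distances in $M$, because $\psi$ is $1$-Lipschitz. So this is a separable metric space, and it embeds isometrically in $\ell^\infty$. We obtain distance preserving maps $\iota:\bar X\to\ell^\infty$ and $j:M\to\ell^\infty$ with $\|\iota(x)-j(\psi(x))\|\le h(x)$.

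Next we cut $T$. The function $\lambda=\tau/h$ is Lipschitz, and $\lambda\ge1/A$ on $G$. The chain rule \cite[Theorem 3.5]{AK} gives $\|T\res d\lambda\|\le(1+2\lambda)h^{-1}\|T\|$. Hence
\[
\int_{1/(2A)}^{1/A}\int h\,d\|\langle T,\lambda,t\rangle\|\,dt\le3\|T\|(\{\lambda<1/A\})\le3b.
\]
Choose $t\in(1/(2A),1/A)$ such that the inner integral is at most $6Ab$, and such that $T'=T\res\{\lambda>t\}$ is integral with boundary given by the slicing formula. Then $\Mbf(T-T')\le b$. On $\{\lambda\ge t\}$ we have $h\le2Ar$, and $\psi$ takes values in $M^\circ$. It follows that $T'$ has bounded support, and that
\[
\int h\,d\|T'\|\le\int_Gh_0\,d\|T\|+2Ab,\qquad\int h\,d\|\partial T'\|\le2Ar\beta+6Ab.
\]
Finally,
\[
\iota_\sharp T-j_\sharp\curr M=\big(\iota_\sharp T'-(j\circ\psi)_\sharp T'\big)+R,
\]
where $R$ is integral and $\Mbf(R)\le2b+\alpha$. Applying \eqref{eq-homotopy} to $T'$ finishes the proof.
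\end{proof}

\subsection{Proof of the quantitative rigidity theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Step 1: choice of $W$.} Fix $C_2=C_2(M,g)\ge1$ with $\Lambda\sigma(M^\circ)\le C_2\beta$. Let $W$ be a power of $1/2$ such that
\[
C_2\big(\delta^{\frac1{Q+1}}+\hat\beta^{\frac1{Q-1}}\big)\le W\le W_0.
\]
If there is no such $W$, then the left side is bounded below, and the theorem is trivial because $\Mbf(T)\le\vol(M)+2$. It therefore suffices to prove the bound $C(\alpha+W^2)$ for every such $W$.

Put $b=\Lambda\sigma(M^\circ)W^{1-Q}$. Then $b=0$ if $\beta=0$, and $b\le\beta/\hat\beta\le1$ otherwise. So \eqref{eq-W} holds. We also have $\beta\le W^{Q-1}\leq W$, and consequently
\begin{equation}\label{eq-log}
b\log(1/W)\le1\qquad\text{if $n=2$ and $\partial M\ne\emptyset$.}
\end{equation}

\emph{Step 2: inadmissible scales are rare.} From now on $\ell$ ranges over $\{1,\frac12,\frac14,\dots,W\}$. Let $N_\ell$ be the set of points at which $\ell$ is not admissible. By Chebyshev's inequality and Fubini's theorem, every Borel set $Y\subset M$ satisfies
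\[
\vol(N_\ell\cap Y)\le(b+\ell)\sup_z\int_Yk_\ell(d_g(\cdot,z)).
\]
For $t<\ell$ we have $k_\ell(t)\le(W/t)^{n-1}+(\ell/t)^{2(n-1)/3}$. Taking $Y=M$ gives
\begin{equation}\label{eq-N1}
\vol(N_\ell)\le C\ell^n.
\end{equation}
The collar $M_r=\{\dist(\cdot,\partial M)<r\}$ satisfies $\vol(M_r\cap B(z,t))\le Ct^{n-1}\min\{r,t\}$. Summing over dyadic annuli around $z$,
\begin{align*}
\int_{M_r}k_\ell(d_g(\cdot,z))&\le C\sum_{i\ge0}\min\{r,2^{-i}\ell\}\big(W^{n-1}+2^{-i(n-1)/3}\ell^{n-1}\big)\\
&\le Cr\big(W^{n-1}(1+\log_+(\ell/r))+\ell^{n-1}\big).
\end{align*}
For $r=2W^2/\ell$ we have $\log_+(\ell/r)\le2\log(\ell/W)$, so the right side is at most $Cr\ell^{n-1}$. Thus
\begin{equation}\label{eq-N2}
\sum_\ell\vol(N_\ell\cap M_{2W^2/\ell})\le CW^2.
\end{equation}
Indeed, the sum vanishes if $\partial M=\emptyset$. Otherwise it is at most $CW^2\sum_\ell(b+\ell)\ell^{n-2}$, which is bounded by a geometric series if $n\ge3$, and by means of \eqref{eq-log} if $n=2$.

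\emph{Step 3: the good set.} For $p\in P_1\setminus N_W$ let $\ell(p)$ be the largest admissible dyadic scale. If $\ell(p)<1$, then $p\in N_{2\ell(p)}$. Define
\[
Y=\{p\in P_1\setminus N_W:\dist(p,\partial M)\ge W^2/\ell(p)\},
\]
and put $G=s(Y)$ and $h_0(s(p))=\Lambda W^2/\ell(p)$. By Lemma \ref{lem-distortion}, the hypotheses of Lemma \ref{lem-filling} hold with $r=W$ and $A=\Lambda$.

The set $P_1\setminus Y$ is covered by $N_W$, $M_{W^2}$ and the sets in \eqref{eq-N2}. Its volume is therefore at most $CW^2$. By Lemma \ref{lem-inverse}(1) and \eqref{eq-N1},
\begin{gather*}
\|T\|(\bar X\setminus G)\le2\alpha+CW^2,\\
\int_Gh_0\,d\|T\|=\int_Y\frac{\Lambda W^2}{\ell(p)}\,d(\vol+\mu)(p)\le\Lambda W^2\Big(\vol(M)+\sum_\ell\frac2\ell\vol(N_\ell)\Big)+\Lambda W\delta\le CW^2.
\end{gather*}
As $W\beta\le W^2$, Lemma \ref{lem-filling} gives $\dF((X,d,T),M)\le C(\alpha+W^2)$. By \eqref{eq-h}, we also have
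\[
\dis(\psi)\le2\Mbf(T)\Big(\|T\|(\bar X\setminus G)+\int_Gh_0\,d\|T\|\Big)\le C(\alpha+W^2).
\]

If $\alpha=\delta=\beta=0$, then $\dis(\psi)=0$. By continuity, $\psi$ preserves distances on the support $\bar X$ of $T$. Its image is then closed and carries $\psi_\sharp T=\curr M$, so it equals $M$.
\end{proof}

\subsection{Uniformity under a lower Ricci bound}
Here we replace Lemma \ref{lem-pencil} by the integral excess estimate of Colding--Naber \cite[Section 2]{CN}. In this subsection all constants depend only on $n,K,D$. The estimate provides $W_1\in(0,1/4)$ and $C$ such that the following holds. If $o$ is the midpoint of a shortest path from $p$ to $q$, of length $L>0$, and if $0<W\le W_1$ and $B=B(o,WL)$, then
\begin{equation}\label{eq-CN}
\frac1{\vol(B)}\int_B\big(d_g(p,\cdot)+d_g(q,\cdot)-L\big)\le CW^2L.
\end{equation}
(The normalization there is $\Ric\ge-(n-1)$ and $L\le1$. The form above follows by scaling, since the integrand can only increase when $p$ and $q$ move towards $o$ along the path.)

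\begin{proof}[Proof of Theorem \ref{thm-ricci}]
By Theorem \ref{thm-main} we may assume $\delta>0$. Let $V=\vol(M)\le C$, and define $W$ by $W^{n+1}=\delta V^{1/n-2}$. If $W>W_1$, then $V\le C\delta^{n/(2n-1)}\le C\delta^{2/(n+1)}$, and the trivial bound $\dF\le2V+\delta$ suffices. So assume $W\le W_1$.

For a measure or density $\nu$ put $I\nu(p)=\int d_g(p,z)^{1-n}d\nu(z)$. By Bishop--Gromov, $cr^nV\le\vol(B(z,r))\le Cr^n$ for $r\le D$. Splitting the integral at distance $V^{1/n}$ gives $\int d_g(\cdot,z)^{1-n}\le CV^{1/n}$, and so $\int I\mu\le CV^{1/n}\delta$.

Let $u$ be smooth, with $|\nabla u|\le1+\omega$ for a continuous function $\omega\ge0$, and let $p,q,B$ be as in \eqref{eq-CN}. Before the cut locus, the volume element in polar coordinates at $p$ satisfies $\mathcal J(r,v)\le C(r/t)^{n-1}\mathcal J(t,v)$ for $t\le r$. On $B$ we have $|r-L/2|<WL$. Hence, writing $[p,z]$ for the shortest path,
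\[
\int_B\Big(\int_{[p,z]}\omega\Big)\,d\vol(z)\le CWL^n\,I\omega(p).
\]
The same holds at $q$. We integrate $|\nabla u|$ along $[p,z]\cup[z,q]$, average over $z\in B$, and use \eqref{eq-CN} and $\vol(B)\ge c(WL)^nV$. This gives
\begin{equation}\label{eq-smooth}
u(q)-u(p)\le d_g(p,q)+CW^2+CW^{1-n}V^{-1}\big(I\omega(p)+I\omega(q)\big).
\end{equation}

Now let $f\in\mathcal A$. Since $\partial T=0$ and $\theta=1$, we have $|Du_f|\le\vol+\mu$. By the Bakry--\'Emery gradient estimate, \eqref{eq-smooth} applies to $e^{t\Delta}u_f$ with $\omega_t=e^{Kt}(1+e^{t\Delta}\mu)-1$. As $t\to0$, the measures $\omega_t\vol$ converge weakly to $\mu$. The map $z\mapsto d_g(\cdot,z)^{1-n}$ is continuous from the compact space $M$ to $L^1(M)$, so $I\omega_t\to I\mu$ in $L^1$. We pass to subsequences that converge almost everywhere, remove a null set from $P_1$, and use \eqref{eq-sup}. For all $p,q\in P_1$ we obtain
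\[
d(s(p),s(q))\le d_g(p,q)+h(p)+h(q),\qquad h=C\big(W^2+W^{1-n}V^{-1}I\mu\big).
\]
Apply Lemma \ref{lem-filling} with $r=A=1$, $G=s(P_1\cap\{h\le1\})$ and $h_0=h\circ\psi$. With Lemma \ref{lem-inverse}(1), it gives $\dF\le C(\delta+\int h)$. Finally,
\[
\int h\le CW^2V=C\,V^{\frac{(n-1)(n-2)}{n(n+1)}}\,\delta^{\frac2{n+1}}\le C\delta^{\frac2{n+1}}.\qedhere
\]
\end{proof}

\section{Examples and remarks}\label{sec-examples}

We now prove Theorem \ref{thm-sharp}. It is not enough to show that the natural map distorts distances by $cw^2$, because $\dF$ allows every other way of matching the two spaces.

\subsection{A small obstacle}

\begin{proof}[Proof of Theorem \ref{thm-sharp}, items (1) and (2)]
Fix $o\in M^\circ$ and use normal coordinates at $o$. Take $r>0$ so small that $B(o,20r)\subset M^\circ$ is strongly convex, $d_g$ is smooth on it off the diagonal, and $\operatorname{Hess}d_g(x,\cdot)^2\ge g$ on it for each of its points $x$.

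For (1), let $X_w=(M,g_w)$ with $g_w=(1+\varphi)^2g$. Here $\varphi$ is smooth, $0\le\varphi\le w$, $\varphi=w$ on $B(o,2w)$, and $\varphi=0$ outside $B(o,3w)$. For (2), let $X_w$ be as in the statement. The upper bounds are clear. In both cases the distance $d_w$ of $X_w$ has the following properties:
\begin{enumerate}
\item[(a)] $d_g\le d_w\le d_g+Cw$;
\item[(b)] $d_w(x,y)=d_g(x,y)$ if a $g$-shortest path from $x$ to $y$ misses $B(o,3w)$;
\item[(c)] $d_w(x,-x)\ge d_g(x,-x)+cw^2$ if $r/2\le|x|\le2r$.
\end{enumerate}
Only (c) needs proof. Consider a curve from $x$ to $-x$, which we may assume has length at most $5r$. If it meets $B(o,w)$, we are in case (1), and the conformal factor adds at least $2w^2$ to its length. Otherwise, pick a point $z$ on it that is equidistant from $x$ and $-x$. The function $d_g(x,\cdot)^2+d_g(-x,\cdot)^2$ is critical at $o$ and has Hessian at least $2g$. Thus $2d_g(x,z)^2\ge2|x|^2+w^2$, and the length is at least $2|x|+cw^2$.

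Suppose, for a contradiction, that $\dF(X_w,M)<\eps_w=o(w^2)$ along a sequence $w\to0$.

\emph{Step 1: an almost isometry.} Embed $X_w$ and $M$ in a space $Z$ in which their flat distance is less than $\eps_w$. Write the volume form of $g$ as a finite sum of forms $\chi\,d\pi_1\wedge\dots\wedge d\pi_n$, with smooth functions on $M$. By (a), these functions extend from $X_w$ to $Z$ with uniformly bounded suprema and Lipschitz constants. Let $f=\min\{1,\dist_Z(\cdot,M)\}$. Applying \eqref{eq-test} to $(f\chi,\pi_1,\dots,\pi_n)$ and summing gives $\int_{X_w}f\,d\vol_g\le C\eps_w$.

We regard $G_w=\{x\in X_w:f(x)<w\sqrt{\eps_w}\}$ as a subset of the manifold $M$. Then $\vol(M\setminus G_w)\to0$. Choosing nearest points in $Z$ yields maps $F_w:G_w\to M$ such that, uniformly,
\begin{equation}\label{eq-F}
d_g(F_w(x),F_w(y))=d_w(x,y)+o(w^2).
\end{equation}
The sets $G_w$ become dense. By (a) and the Arzel\`a--Ascoli argument, a subsequence of $F_w$ converges uniformly to a distance preserving map of $M$ into itself, which is onto by compactness. Composing with its inverse, we may assume that $\sup_{x\in G_w}d_g(F_w(x),x)\to0$.

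\emph{Step 2: $F_w$ is close to a smooth map.} Let $y_0=-re_1$. Choose $a_1,\dots,a_n\in B(y_0,r/4)$ such that $\Theta=(d_g(a_i,\cdot))_i$ is a smooth chart near $y_0$. Pick $a_i^w\in G_w$ converging to $a_i$. The maps
\[
\Theta_w=(d_g(a_i^w,\cdot))_i,\qquad\tilde\Theta_w=(d_g(F_w(a_i^w),\cdot))_i
\]
converge smoothly to $\Theta$ near $y_0$. Hence $\Phi_w=\tilde\Theta_w^{-1}\circ\Theta_w$ converges smoothly to the identity on a small fixed ball $U$ about $y_0$. For $y\in U\cap G_w$, (b) and \eqref{eq-F} give $\tilde\Theta_w(F_w(y))=\Theta_w(y)+o(w^2)$. Therefore $d_g(F_w(y),\Phi_w(y))=o(w^2)$.

\emph{Step 3: second differences.} Let $-x\in U$. If the shortest path from $x$ to a point $y\in U$ meets $B(o,3w)$, then its initial direction is within $Cw$ of the direction of $o$. So $y$ lies within $Cw$ of the line $\R x$. We can therefore fix $k$ so large that, for $-x$ close to $y_0$, the shortest paths from $x$ to $y_\pm=-x\pm kwe_2$ miss $B(o,3w)$.

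Since $\vol(M\setminus G_w)\to0$, we can choose such a point $x=x_w\in G_w$ with $-x,y_+,y_-\in U\cap G_w$. The functions
\[
\Psi_w(y)=d_g(F_w(x),\Phi_w(y))-d_g(x,y)
\]
tend to zero in $C^2(U)$. Hence $\Psi_w(y_+)+\Psi_w(y_-)-2\Psi_w(-x)=o(w^2)$. On the other hand, Step 2 and \eqref{eq-F} give $\Psi_w=d_w(x,\cdot)-d_g(x,\cdot)+o(w^2)$ on $U\cap G_w$. So $\Psi_w(y_\pm)=o(w^2)$ by (b), and $\Psi_w(-x)\ge cw^2-o(w^2)$ by (c). This is a contradiction.
\end{proof}

\subsection{A non-convex boundary}
The next manifold funnels an open set of shortest paths into a single curve, which lies on a concave part of the boundary. A very thin obstacle around that curve delays all of them.

\begin{proof}[Proof of Theorem \ref{thm-sharp}, item (3)]
\emph{Step 1: construction.} Use coordinates $(t,y_1,\dots,y_{n-1})$ on $\R^n$. Choose smooth even functions $b_i:\R\to[-3,0]$ such that:
\begin{itemize}
\item $b_1=0$ on $[-2,2]$, and $b_1(t)=-3$ if $|t|\ge3$;
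\item for $i\ge2$, $b_i(3i)=0$, and $b_i(t)=-3$ if $||t|-3i|\ge1$.
\end{itemize}
Put
\[
\Omega=\{y_i\ge b_i(t)\text{ for all }i\},\qquad\Omega_0=\Omega\cap\big([-3n,3n]\times[-1,1]^{n-1}\big).
\]
The set $\Omega_0$ is compact and connected. Near it at most one constraint is active at each point, so $\partial\Omega$ is smooth there. Fix a compact connected smooth domain $M$ with $\Omega_0\subset M\subset\Omega$.

Let $\chi:\R\to[0,1]$ be smooth, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Then $\chi(t)y_1\ge0$ on $\Omega$, and we set
\[
g=(1+\chi(t)y_1)^2dt^2+|dy|^2.
\]
Let $\mathbf c$ be a unit speed plane curve whose unit normal satisfies $\mathbf n'=\chi\mathbf c'$. The map
\[
\pi(t,y)=(\mathbf c(t)+y_1\mathbf n(t),y_2,\dots,y_{n-1})
\]
is a Riemannian isometric immersion into $\R^n$. So $g$ is flat, and we orient $M$ by $\pi$. Let
\[
O_w=\{|t|\le1,\ 0\le y_1\le w^2,\ |y_i|\le w\text{ for }i\ge2\}.
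\]
Put $g_w=(1+\varphi)^2g$, where $\varphi$ is smooth on $M$, $0\le\varphi\le w^2$, $\varphi=w^2$ on $O_w$, and $\varphi=0$ outside the dilated box $2O_w$. The volume increases by at most $Cw^{n+2}$.

\emph{Step 2: distances.} Let $U_\pm=\{3n-1<\pm t<3n,\ -1<y_i<0\text{ for all }i\}$. Put $L_0=1+\diam M$ and $c_0=1/(2L_0)$. We claim that the distance $d_w$ of $g_w$ satisfies
\begin{equation}\label{eq-delay}
d_w(p,q)\ge d_g(p,q)+c_0w^2\qquad\text{for }p\in U_-,\ q\in U_+.
\end{equation}
It suffices to consider curves $\gamma=(t,y):[0,L]\to M$ from $p$ to $q$, of unit $g$-speed, with $L\le d_g(p,q)+c_0w^2\le L_0$.

Let $\tilde t$ be $t$ truncated to $[-3n,3n]$. Let $\tilde y_i$ be $y_i$ truncated to $[-1,0]$, except that for $i\ge2$ we put $\tilde y_i=0$ whenever $|t|\le3i$. The two rules agree at $|t|=3i$, where $y_i\ge0$. So $\tilde\gamma=(\tilde t,\tilde y)$ is a Lipschitz curve in $\Omega_0$ from $p$ to $q$. We have $\chi(\tilde t)\tilde y_1=0$, and $\tilde y_i'\in\{0,y_i'\}$ almost everywhere. Hence
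\[
|\tilde\gamma'|_g^2\le1-2\chi(t)y_1t'^2-|y'-\tilde y'|^2.
\]
The length of $\tilde\gamma$ is at least $d_g(p,q)$, and so
\[
\int_0^L\Big(\chi(t)y_1t'^2+\tfrac12|y'-\tilde y'|^2\Big)\le c_0w^2.
\]
By Cauchy--Schwarz, $|y-\tilde y|\le w$. In particular $|y|\le w$ whenever $|t|\le1$, since $\tilde y=0$ there. Let $I$ be the set of times at which $|t|\le1$ and $y_1>w^2$. Then $\int_It'^2\le c_0$, so $\int_I|t'|\le1$. On the other hand $\int_{\{|t|\le1\}}|t'|\ge2$ and $|t'|\le1$. Thus $\gamma$ spends time at least $1$ in $O_w$, and its $g_w$-length is at least $L+w^2$. This proves \eqref{eq-delay}.

\emph{Step 3: the mean distance.} Embed $(M,d_g)$ and $(M,d_w)$ in a space $Z$ in which their flat distance is less than $\eps$. Let $\nu$ and $\nu_w$ be the images of their volume measures. Extend the components of $\pi$ from $(M,d_g)$ to $1$-Lipschitz functions on $Z$. By \eqref{eq-test} and the definition of mass, every bounded Lipschitz function $f\ge0$ satisfies
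\[
\int f\,d\nu=\curr M(f,\pi_1,\dots,\pi_n)\le\int f\,d\nu_w+\eps\max\{\sup f,\Lip f\}.
\]
We apply this to $(2L_0-d_Z)_+$, once in each variable. The measures $\vol_{g_w}$ and $\vol_g$ differ by at most $Cw^{n+2}$ in total variation, so
\[
\iint_{M\times M}(2L_0-d_g)\le\iint_{M\times M}(2L_0-d_w)+Cw^{n+2}+C\eps .
\]
Since $d_w\ge d_g$, \eqref{eq-delay} now gives $cw^2\le Cw^{n+2}+C\eps$. For small $w$ this is the required lower bound.
\end{proof}

\begin{remark}
We do not claim that the dependence on $\beta$ in Theorem \ref{thm-main} is optimal when $n=2$ or when $M$ is not convex. Also, our proof uses the smoothness of the target, so it gives no rate for the Lipschitz manifolds of \cite{Z}.
\end{remark}

\section{Application: convergence and the positive mass theorem}\label{sec-app}

Theorem \ref{thm-main} gives convergence without assuming that a limit exists.

\begin{corollary}
Let $(X_j,d_j,T_j)$ be $n$-dimensional integral current spaces with $1$-Lipschitz maps $\psi_j:X_j\to M$. If $\alpha_j\to0$, $\beta_j\to0$ and $\limsup_j\Mbf(T_j)\le\vol(M)$, then these spaces converge to $M$ in the intrinsic flat sense. Moreover, every continuous Riemannian metric $g'\ge g$ with $\vol(M,g')\le\vol(M,g)+1$ satisfies
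\[
\dF((M,g'),(M,g))\le C\big(\vol(M,g')-\vol(M,g)\big)^{\frac2{Q+1}}.
\]
\end{corollary}

\begin{proof}
We have $0\le\delta_j\le\Mbf(T_j)-\vol(M)+\alpha_j$, so $\delta_j\to0$. For the second assertion take $\psi$ to be the identity, for which $\alpha=\beta=0$.
\end{proof}

The diameters and the boundary masses may be unbounded here. The reason is that Lemma \ref{lem-filling} discards distant regions and a thin collar at the cost of their mass alone.

\begin{corollary}\label{cor-graph}
Let $n\ge3$, and let $U$ be a smooth open set, possibly empty, with closure in the ball $B_r\subset\R^n$. Let $\Omega\subset\R^{n+1}$ be a smooth compact hypersurface with boundary which is a graph over $\bar B_r\setminus U$, endowed with its length distance. Let $\Sigma$ be the part of $\partial\Omega$ over $\partial U$. If $\delta=\vol(\Omega)-\vol(B_r\setminus U)\le1$, then
\[
\dF(\Omega,\bar B_r)\le C(n,r)\Big(\delta^{\frac2{n+1}}+\Hs^{n-1}(\Sigma)^{\frac2{n-1}}\Big).
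\]
\end{corollary}

\begin{proof}
The vertical projection is $1$-Lipschitz, with $\beta=\Hs^{n-1}(\Sigma)$ and $\alpha=\vol(U)$. We may assume that $\beta$ is small, since otherwise the estimate is trivial. The isoperimetric inequality then gives $\alpha\le C\beta^{n/(n-1)}\le C\beta^{2/(n-1)}\le 1$, and Theorem \ref{thm-main} applies.
\end{proof}

For the asymptotically flat graphs of nonnegative scalar curvature studied by Huang--Lee--Sormani, both terms on the right tend to zero with the ADM mass \cite[Section 4]{HLS}. Corollary \ref{cor-graph} therefore implies their stability theorem \cite[Theorem 1.3]{HLS}, for which complete proofs were given in \cite{HLP,DNP}. It replaces the compactness step in those proofs by an inequality, so that any rate for the two volume terms gives a rate for the intrinsic flat distance.

\end{document}
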